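\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\refname{Bibliography}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\Law}{\mathcal L}
\newcommand{\PP}{\mathscr P}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\e}{\varepsilon}
\newcommand{\dN}{\mathsf d_N}
\newcommand{\dis}{\mathrm{dist}}
\newcommand{\emp}{\mathrm{emp}}
\newcommand{\mf}{\mathrm{mf}}

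\title{Distributed Equilibria for Games with Interaction through Controls:\\ Wellposedness without Contractivity and Optimal Convergence Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distributed equilibria of $N$-player differential games with nonseparable costs and interaction through controls, with or without idiosyncratic noise. Lipschitz gradients and displacement semimonotonicity suffice for existence and uniqueness, up to an explicit and sharp time horizon. For mean field costs that are smooth in the measure, and i.i.d.\ initial states with a second moment, we prove that trajectories, feedback controls, value functions and their gradients converge uniformly at the optimal rate $1/N$, in every dimension. The mean square error is therefore $O(N^{-2})$, whereas the bound of Lam and M\'esz\'aros is at best $O(N^{-1/2})$. When the dependence on the measure is only Lipschitz, the same quantities converge at the Fournier--Guillin rate, whose exponent is then optimal. Both estimates extend to arbitrary independent initial states, deterministic ones included. Finally, we construct a wellposed Lipschitz mean field game whose $N$-player version has no equilibrium for any even $N$.
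\end{abstract}

\section{Introduction}

\subsection*{Formulation of the $N$-player games.}

Let $d\ge1$, $N\ge2$, $T>0$ and $\beta\ge0$. We are given Brownian motions $B^1,\dots,B^N$ in $\R^d$ and $\sigma$-fields $\sF^1_0,\dots,\sF^N_0$, all mutually independent, and initial states $\xi^i\in L^2(\sF_0^i;\R^d)$. Player $i$ observes the augmented filtration $(\sF^i_t)$ generated by $\sF_0^i$ and $B^i$. She picks a square integrable $(\sF^i_t)$-progressive control $A^i$, and her state and cost are
\[
X^i_t=\xi^i+\int_0^tA^i_s\,ds+\sqrt{2\beta}B^i_t,\qquad
J^i(A)=\E\Big[\int_0^TL^i(Z^i_t,Z^{-i}_t)\,dt+g^i(X^i_T,X^{-i}_T)\Big].
\]
Here and below $Z^i=(X^i,A^i)$ and $z=(x,a)\in\R^{2d}$, and the superscript $-i$ collects the coordinates other than $i$.

\begin{definition}
The tuple $A=(A^1,\dots,A^N)$ is a \emph{distributed equilibrium} if each $A^i$ minimises $J^i$ when $A^{-i}$ is held fixed.
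\end{definition}

By independence, player $i$ faces a control problem with the deterministic costs
\begin{equation}\label{lifted}
\ell^i(t,z)=\E L^i(z,Z_t^{-i}),\qquad \gamma^i(x)=\E g^i(x,X_T^{-i}).
\end{equation}
We write $w^i$ for its value function and $\alpha^i$ for its optimal feedback. Best responses will turn out to be of the form $\alpha^i(t,X^i_t)$, so restricting the players to feedback controls, as in \cite{LM}, gives the same equilibria. The associated PDE system is
\begin{equation}\label{DN}
\begin{cases}
-\partial_tw^i-\beta\Delta w^i+\widetilde H^i(t,x,D_xw^i)=0,& w^i(T,\cdot)=\gamma^i,\\
\partial_tm^i-\beta\Delta m^i+\nabla\cdot(m^i\alpha^i)=0,& m^i_0=\Law(\xi^i),\\
\alpha^i=-D_p\widetilde H^i(t,x,D_xw^i),
\end{cases}
\end{equation}
where $\widetilde H^i(t,x,p)=\max_a\{-p\cdot a-\ell^i(t,x,a)\}$, and \eqref{lifted} is computed with independent $Z^j_t$ of law $(\mathrm{Id},\alpha^j_t)_\sharp m^j_t$. The last line is thus an implicit equation for the feedbacks.

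\begin{definition}\label{def:sol}
In a \emph{solution} of \eqref{DN} we require the following. The functions $w^i$, $D_xw^i$, $\alpha^i$ are continuous on $[0,T]\times\R^d$, and $\alpha^i$ is Lipschitz in $x$ uniformly in $t$. For $t<T$, $w^i$ is of class $C^{1,2}$ ($C^1$ if $\beta=0$) and solves its equation classically. The curve $m^i\in C([0,T];\PP_2(\R^d))$ is a distributional solution.
\end{definition}

\subsection*{Formulation of the mean field games of controls.}

Put $m^N_{\mathbf z}=\frac1N\sum_j\delta_{z^j}$ and $m^{N,-i}_{\mathbf z}=\frac1{N-1}\sum_{j\ne i}\delta_{z^j}$. Mean field costs have the form
\begin{equation}\label{MFcost}
L^i(\mathbf z)=L(z^i,m^{N,-i}_{\mathbf z}),\qquad g^i(\mathbf x)=g(x^i,m^{N,-i}_{\mathbf x}).
\end{equation}
With $H(x,p,\mu)=\max_a\{-p\cdot a-L(x,a,\mu)\}$, the mean field game of controls (MFGC) started from $m_0\in\PP_2(\R^d)$ is
\begin{equation}\label{MFG}
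\begin{cases}
-\partial_tv-\beta\Delta v+H(x,D_xv,\mu_t)=0,& v(T,\cdot)=g(\cdot,m_T),\\
\partial_tm-\beta\Delta m+\nabla\cdot(m\alpha)=0,& m|_{t=0}=m_0,\\
\alpha=-D_pH(x,D_xv,\mu_t),&\mu_t=(\mathrm{Id},\alpha_t)_\sharp m_t.
\end{cases}
\end{equation}
Solutions are understood as in Definition \ref{def:sol}. Let $\widehat Z^i$ be the state and control obtained by running the feedback $\alpha$ from $\xi^i$ with the noise $B^i$. We measure the error of player $i$ by
\[
\mathcal E^i_N=\|D_xw^i-D_xv\|_\infty+\|\alpha^i-\alpha\|_\infty+\|Z^i-\widehat Z^i\|_{L^\infty([0,T]\times\Omega)},
\]
where $\|\cdot\|_\infty$ is the essential supremum over time and space. The initial mismatch is measured by
\[
\dN=W_2(\bar m^N_0,m_0),\qquad \bar m_0^N=\frac1N\sum_{i=1}^N\Law(\xi^i).
\]
For $q>2$, with $q\ne4$ if $d\le4$ and $q\ne\frac{2d}{d-2}$ if $d>4$, the Fournier--Guillin rate is
\[
r_{d,q}(N)=N^{-\frac{q-2}q}+\begin{cases}N^{-1/2},&d<4,\\N^{-1/2}\log(1+N),&d=4,\\N^{-2/d},&d>4.\end{cases}
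\]

\subsection*{Summary of the main results.}

Our standing assumption is that the gradients of the costs in each player's own variables are Lipschitz and displacement semimonotone, and that $T$ is below the horizon $T_*\in(0,\infty]$ defined in \eqref{Tstar}. Precise statements are given in Sections \ref{sec:wp}--\ref{sec:sharp}.

\begin{theorem}\label{intro1}
Under the standing assumption on $(L^i,g^i)_i$, for all $N$ and all $\beta\ge0$ there is exactly one distributed equilibrium, and \eqref{DN} has exactly one solution. Under the standing assumption on $(L,g)$, the system \eqref{MFG} has exactly one solution.
\end{theorem}

\begin{theorem}\label{intro2}
Impose the standing assumption on $(L,g)$ and let $N$ be large.
\begin{enumerate}
\item[(i)] If $m_0\in\PP_q(\R^d)$, every distributed equilibrium satisfies
\[
\max_i\mathcal E_N^i\le C\big(\dN+r_{d,q}(N)^{1/2}\big).
\]
If only $m_0\in\PP_2(\R^d)$, the last term is replaced by $o(1)$.
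\item[(ii)] If $D_zL$ and $D_xg$ are smooth in the measure and $m_0\in\PP_2(\R^d)$, there is exactly one distributed equilibrium, and
\[
\mathcal E_N^i\le C\Big(\dN+\frac{1+\E|\xi^i|}N\Big).
\]
In particular $\max_i\mathcal E^i_N\le C/N$ if the $\xi^i$ have common law $m_0$.
\end{enumerate}
The same bounds hold for $\|w^i-v\|_\infty$ if $L$ and $g$ are as regular in the measure as their gradients.
\end{theorem}

\begin{theorem}\label{intro3}
The horizon $T_*$, the exponent of $N$ in (i), and the rate $1/N$ in (ii) are optimal. Under the standing assumption on $(L,g)$ alone, the $N$-player game may have no equilibrium for every even $N$, or infinitely many for every even $N$.
\end{theorem}

\subsection*{Related literature.}

\textit{Distributed equilibria.} These already appear in the work of Lasry and Lions \cite{LL}. The paper closest to ours is that of Lam and M\'esz\'aros \cite{LM}, which introduced \eqref{DN} in this generality and proved wellposedness and convergence. We improve on it in four ways.
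\begin{itemize}
\item In addition to Lipschitz and semimonotone gradients, the wellposedness theorem of \cite{LM} assumes convexity in $(x,a)$ and the contractivity condition $\sum_{j\neq i}\|D^2_{a^ja^i}L^i\|_\infty<\lambda_{i,\min}$, where $\lambda_{i,\min}I\le D^2_{a^ia^i}L^i$. It also needs costs that are globally Lipschitz in $x$ if $\beta>0$, and compactly supported initial laws if $\beta=0$. Theorem \ref{intro1} needs none of these, and allows a longer horizon.
\item The mean square error in \cite{LM} is $O(r_{d,q}(N))$. For smooth costs we obtain $O(N^{-2})$, from an almost sure bound.
\item The estimates of \cite{LM} contain $K(N)=\frac1N\sum_iW_2^2(\Law(\xi^i),m_0)$. For deterministic initial states $K(N)$ is at least the variance of $m_0$, so it can vanish in the limit only if $m_0$ is a Dirac mass. We replace it by $\dN^2\le K(N)$, which vanishes whenever the initial empirical measures converge in $W_2$.
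\item A rate for the gradients is obtained in \cite{LM} only for fully deterministic games, and the stochastic case is left open there. Theorem \ref{intro2} covers it.
\end{itemize}
The existence statements of \cite{LM}, taken on their own, use no monotonicity and are not contained in ours.

\medskip
\textit{Other equilibria.} Quantitative convergence of open-loop equilibria is studied in \cite{LT,JT,BH}. Jackson and M\'esz\'aros \cite{JM} obtain the Fournier--Guillin rate for open- and closed-loop equilibria of semimonotone MFGCs, under smoothness hypotheses that imply ours, and they solve the master equation in \cite{JM2}. Without interaction through controls, Cirant, Jackson and Redaelli \cite{CJR} bound the mean square gap per player between distributed and open-loop equilibria by $O(1/N)$. Players who observe one another react to the fluctuations of the empirical measure, which have size $N^{-1/2}$ (see \cite{DLR}). One therefore cannot expect to reach Theorem \ref{intro2}(ii) by passing through those equilibria.

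\medskip
\textit{Monotone methods.} Monotonicity has long been used to solve games \cite{Ro}, variational inequalities \cite{LS} and forward-backward SDEs \cite{PW}. It is applied to open-loop $N$-player games in \cite{JM,CZ}. Meynard \cite{Me} treats MFGCs as monotone variational inequalities, a viewpoint that we share. Changes of variables that enlarge the monotone regime are studied in \cite{BM,CDLM}, and our Lemma \ref{lem:coer} is in a similar spirit.

\subsection*{Description of the approach.}

We regard the $N$ players as one representative player with a uniformly random label. Equilibria of the $N$-player game and of the MFGC started from $\bar m^N_0$ are then zeros of two operators on the same Hilbert space. No Hamiltonian enters, which avoids the comparison of $D_p\widetilde H^i$ with $D_pH$ that was the obstacle in \cite{LM}. The two operators differ only by biases $\E\Phi(m^{N,-i}_{Z})-\Phi(\mu)$, because a distributed player averages over the fluctuations of the others. For smooth $\Phi$ the bias is $O(1/N)$, by a resampling argument adapted from \cite{CST}.

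\medskip
\textit{Organisation of the paper.} Section \ref{sec:op} sets up the operator. Section \ref{sec:wp} treats general $N$-player games and Section \ref{sec:mf} the mean field limit. Section \ref{sec:sharp} contains the examples. Two lemmas on empirical measures are proved in the appendix.

\section{Connection Between Optimal Controls and Monotone Operators}\label{sec:op}

\subsection{The Critical Horizon}

Fix $\Lambda,C_{L,a}>0$ and $C_{L,x},C_g\ge0$, and set
\begin{equation}\label{Tstar}
Q(x,a)=C_{L,a}|a|^2-C_{L,x}|x|^2,\qquad T_*=\int_{C_g}^\infty\frac{dr}{C_{L,x}+r^2/C_{L,a}}.
\end{equation}
Equivalently, $T_*$ is the first positive zero of
\begin{equation}\label{h}
h(\tau)=\cos\lambda\tau-\frac{C_g}{C_{L,a}}\frac{\sin\lambda\tau}\lambda,\qquad\lambda=\sqrt{C_{L,x}/C_{L,a}},
\end{equation}
with the limiting expression if $\lambda=0$. Since $C_{L,a}h(\tau)\ge C_{L,a}-\tau C_g-\frac{\tau^2}2C_{L,x}$, the condition $C_{L,a}-TC_g-\frac{T^2}2C_{L,x}>0$ of \cite{LM,JM} implies $T<T_*$. It is strictly stronger if $C_{L,x}>0$.

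In this section $T<T_*$, and $c,C>0$ depend only on $T,\Lambda,C_{L,a},C_{L,x},C_g$.

\begin{lemma}\label{lem:coer}
If $t_0\in[0,T)$, $u\in H^1(t_0,T;\R^d)$ and $u_{t_0}=0$, then
\[
\int_{t_0}^TQ(u_t,\dot u_t)\,dt-C_g|u_T|^2\ge c\int_{t_0}^T|\dot u_t|^2dt.
\]
\end{lemma}

\begin{proof}
By \eqref{Tstar}, the solution of $\dot\rho=-C_{L,x}-\rho^2/C_{L,a}$, $\rho_T=C_g$, is bounded on $[0,T]$. Integrating $\frac d{dt}(\rho|u|^2)$ shows that the left hand side equals $C_{L,a}\int|f|^2$, where $f=\dot u-\rho u/C_{L,a}$. This is Picone's identity. Gr\"onwall's inequality gives $\int|\dot u|^2\le C\int|f|^2$.
\end{proof}

\subsection{The Pontryagin Operator}

Let $(\sG_t)$ be the augmented filtration generated by a Brownian motion $B$ and an independent $\sigma$-field $\sG_0$, and let $\xi\in L^2(\sG_0)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\sG_T)$. Let $\HH$ be the Hilbert space of progressive $\R^d$-valued processes with $\|A\|_\HH^2=\int_0^T\|A_t\|^2dt<\infty$, and put $\|A\|_*=\operatorname{ess\,sup}_t\|A_t\|$.

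A \emph{Lipschitz pair} $(F,G)$ consists of $\Lambda$-Lipschitz maps $F_t=(F^x_t,F^a_t)$ of $L^2(\sG_T;\R^{2d})$ into itself and $G$ of $L^2(\sG_T;\R^d)$ into itself. We require that $F_t$ be measurable in $t$, preserve $\sG_t$-measurability, and satisfy $\int_0^T\|F_t(0)\|^2dt<\infty$. The pair is \emph{semimonotone} if
\begin{equation}\label{semi}
\langle F_t(Z)-F_t(\bar Z),Z-\bar Z\rangle\ge\E Q(Z-\bar Z),\qquad\langle G(X)-G(\bar X),X-\bar X\rangle\ge-C_g\|X-\bar X\|^2.
\end{equation}
For $A\in\HH$ let $X_t=\xi+\int_0^tA_sds+\sqrt{2\beta}B_t$ and $Z=(X,A)$, and define $\M:\HH\to\HH$ by
\[
\M(A)_t=F^a_t(Z_t)+Y_t,\qquad Y_t=\E\Big[G(X_T)+\int_t^TF_s^x(Z_s)\,ds\,\Big|\,\sG_t\Big].
\]

\begin{proposition}\label{prop:op}
The operator $\M$ of a Lipschitz pair is $C$-Lipschitz. If the pair is semimonotone, the following hold, and they hold with the same constants on any interval $[t_0,T]$.
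\begin{enumerate}
\item[(a)] For $A,\bar A\in\HH$, with $U=A-\bar A$,
\begin{align}
\langle\M(A)-\M(\bar A),U\rangle_\HH&\ge c\|U\|_\HH^2,\label{M1}\\
\langle\M(A)_t-\M(\bar A)_t,U_t\rangle&\ge C_{L,a}\|U_t\|^2-C\|U\|_\HH\|U_t\|\quad\text{for a.e. }t,\label{M2}\\
\|Z-\bar Z\|_*&\le C\|\M(A)-\M(\bar A)\|_*.\label{M3}
\end{align}
\item[(b)] $\M$ has a unique zero $A$. If $F$ does not depend on $t$, then $t\mapsto A_t$ has an $L^2$-continuous version.
\item[(c)] Let $\bar A$ be the zero for other such data $(\bar\xi,\bar F,\bar G)$. If $\|\xi-\bar\xi\|$, $\|F_t(\cdot)-\bar F_t(\cdot)\|$ (for a.e.\ $t$) and $\|G(\cdot)-\bar G(\cdot)\|$ are bounded by $\e$, then
\[
\|Z-\bar Z\|_*+\sup_t\|Y_t-\bar Y_t\|\le C\e.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The definitions give $\sup_t(\|X_t-\bar X_t\|+\|Y_t-\bar Y_t\|)\le C\|U\|_\HH$. Hence $\M$ is Lipschitz. Moreover, $\M(A)_t-\M(\bar A)_t$ is within $C\|U\|_\HH$ of $F_t^a(X_t,A_t)-F_t^a(X_t,\bar A_t)$, which with \eqref{semi} proves \eqref{M2}. For any $U\in\HH$ and $V_t=\int_0^tU_sds$, the tower property and Fubini's theorem give
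\begin{equation}\label{dual}
\langle\M(A),U\rangle_\HH=\int_0^T\langle F_t(Z_t),(V_t,U_t)\rangle\,dt+\langle G(X_T),V_T\rangle.
\end{equation}
So \eqref{M1} follows from \eqref{semi} and Lemma \ref{lem:coer}. Together, \eqref{M1} and \eqref{M2} give \eqref{M3}.

The map $A\mapsto A-\tau\M(A)$ has squared Lipschitz constant at most $1-2c\tau+C^2\tau^2$. It is a contraction for small $\tau>0$, so $\M$ has a unique zero. If $F$ does not depend on $t$, then $F^a(Z_t)=-Y_t$ on a set of times of full measure. For $s,t$ in this set, \eqref{semi} yields
\begin{equation}\label{cont}
C_{L,a}\|A_t-A_s\|\le\|Y_t-Y_s\|+\Lambda\|X_t-X_s\|.
\end{equation}
Both $X$ and $Y$ are $L^2$-continuous, the latter by martingale representation. This proves (b).

In (c) we have $\|\M(\bar A)\|_*=\|\M(\bar A)-\bar\M(\bar A)\|_*\le C\e$. Now \eqref{M3} bounds $A-\bar A$, and the bounds on $X-\bar X$ and $Y-\bar Y$ follow.
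\end{proof}

\subsection{The Problem of a Single Player}

Let $\ell:[0,T]\times\R^{2d}\to\R$ be Borel and let $\gamma:\R^d\to\R$. We call $(\ell,\gamma)$ \emph{admissible} if $D_z\ell(t,\cdot)$ and $D\gamma$ are $\Lambda$-Lipschitz, $\ell(\cdot,0)\in L^1$, $D_z\ell(\cdot,0)\in L^2$, and
\begin{equation}\label{adm}
(D_z\ell(t,z)-D_z\ell(t,\bar z))\cdot(z-\bar z)\ge Q(z-\bar z),\qquad(D\gamma(x)-D\gamma(\bar x))\cdot(x-\bar x)\ge-C_g|x-\bar x|^2.
\end{equation}
For $\eta\in L^2(\sG_t)$ let $J_t(\eta,A)=\E[\int_t^T\ell(s,Z_s)ds+\gamma(X_T)]$, where $X$ starts from $\eta$ at time $t$. Set $w(t,x)=\inf_AJ_t(x,A)$.

\begin{proposition}\label{prop:one}
Let $(\ell,\gamma)$ be admissible.
\begin{enumerate}
\item[(a)] The gradient $D_xw$ exists. It and
\[
\alpha(t,x)=\operatorname*{argmin}_a\{\ell(t,x,a)+a\cdot D_xw(t,x)\}
\]
are $C$-Lipschitz in $x$. The unique minimiser of $J_t(\eta,\cdot)$ is the zero of the operator of the pair $(D_z\ell,D\gamma)$, and it satisfies $A_s=\alpha(s,X_s)$.
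\item[(b)] For another admissible pair $(\bar\ell,\bar\gamma)$,
\begin{align*}
\|D_xw-D_x\bar w\|_\infty+\|\alpha-\bar\alpha\|_\infty&\le C\big(\|D_z\ell-D_z\bar\ell\|_\infty+\|D\gamma-D\bar\gamma\|_\infty\big),\\
\|w-\bar w\|_\infty&\le T\|\ell-\bar\ell\|_\infty+\|\gamma-\bar\gamma\|_\infty.
\end{align*}
\item[(c)] If $\ell$ and $D_z\ell$ are continuous, then $(w,\alpha)$ has the regularity of Definition \ref{def:sol} and
\[
-\partial_tw-\beta\Delta w=\min_a\{\ell(t,x,a)+a\cdot D_xw\},\qquad w(T,\cdot)=\gamma.
\]
It is the only solution with that regularity.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{dual}, $\M$ is the gradient of $J_t(\eta,\cdot)$, which is strongly convex by \eqref{M1}. The zero $A^{t,\eta}$ of $\M$ is thus the unique minimiser. If $\eta=x$ is deterministic, the zero computed in the filtration of $(B_s-B_t)_{s\ge t}$ is also a zero in $(\sG_s)$, by independence. So $p(t,x):=Y_t^{t,x}$ is deterministic, and it is $C$-Lipschitz in $x$ by Proposition \ref{prop:op}(c). Using the control $A^{t,x}$ from the point $x'$ gives
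\[
w(t,x')\le w(t,x)+p(t,x)\cdot(x'-x)+C|x'-x|^2.
\]
Exchanging $x$ and $x'$, we find $D_xw=p$.

If $\eta=\sum_kx_k\mathbf 1_{E_k}$ for a finite $\sG_t$-measurable partition, then $\sum_k\mathbf 1_{E_k}A^{t,x_k}$ is a zero of $\M$. By density and Proposition \ref{prop:op}(c),
\begin{equation}\label{markov}
Y_t^{t,\eta}=p(t,\eta),\qquad\min J_t(\eta,\cdot)=\E w(t,\eta)\qquad\text{for all }\eta\in L^2(\sG_t).
\end{equation}
The restriction of a zero to $[s,T]$ is the zero started from $X_s$, so $Y_s=p(s,X_s)$. The equation $\M(A)=0$ therefore reads $A_s=\alpha(s,X_s)$. Since $D_a\ell(t,x,\alpha)=-p$ and $\ell$ is $C_{L,a}$-convex in $a$, the map $\alpha$ is $C$-Lipschitz in $x$.

Let $K$ denote constants that may also depend on $\ell,\gamma,\beta,d$. By \eqref{M1} with $\bar A=0$ we have $\|A^{t,x}\|_\HH\le K(1+|x|)$. The identity $p(t,x)=\E[p(s,X_s)+\int_t^sD_x\ell(r,Z_r)dr]$ then gives
\[
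|p(t,x)-p(s,x)|\le K(1+|x|)|t-s|^{1/2}.
\]
In particular $p$ is continuous and $\alpha$ is Borel.

(b) Proposition \ref{prop:op}(c) bounds $p-\bar p$, and strong convexity in $a$ then bounds $\alpha-\bar\alpha$. The last inequality follows by comparing the two costs of each control.

(c) Now $\alpha$ is continuous, with linear growth. The function $f=\ell(t,x,\alpha)+\alpha\cdot p$ is continuous, has quadratic growth, and is locally Lipschitz in $x$ uniformly in $t$. Write $P_\tau\phi(x)=\E\phi(x+\sqrt{2\beta}B_\tau)$. Along the optimal path from $(s,x)$ we have $X_{s+\tau}=W+V$, where
\[
W=x+\sqrt{2\beta}(B_{s+\tau}-B_s),\qquad V=\int_s^{s+\tau}\alpha(r,X_r)\,dr.
\]
By \eqref{markov} and Taylor's formula,
\[
w(s,x)-P_\tau w(s+\tau,\cdot)(x)=\E\Big[\int_s^{s+\tau}\ell(r,Z_r)\,dr+p(s+\tau,W)\cdot V\Big]+O(\|V\|^2).
\]
After division by $\tau$, the right hand side is bounded by $K(1+|x|^2)$ and tends to $f(s,x)$ as $\tau\downarrow0$. Hence $s\mapsto P_{s-t}w(s,\cdot)(x)$ is Lipschitz with right derivative $-P_{s-t}f(s,\cdot)(x)$, and
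\[
w(t,\cdot)=P_{T-t}\gamma+\int_t^TP_{s-t}f(s,\cdot)\,ds.
\]
If $\beta=0$, this shows that $w$ is a $C^1$ solution. If $\beta>0$, Duhamel's formula defines a classical solution whenever the data are continuous with polynomial growth and the source is locally H\"older in $x$ uniformly in $t$ \cite[Chapter 1, Theorem 12]{Fr}.

For any other solution $(\bar w,\bar\alpha)$, the gradient $D_x\bar w=-D_a\ell(t,x,\bar\alpha)$ has linear growth. It\^o's formula then gives $\bar w(t,x)\le J_t(x,A)$ for all $A$, with equality for the feedback $\bar\alpha$. Thus $\bar w=w$.
\end{proof}

\section{Existence and Uniqueness under Semimonotonicity}\label{sec:wp}

\begin{assumption}\label{ass:N}\
\begin{enumerate}
\item The functions $L^i,g^i$ are continuous with at most quadratic growth. The maps $\mathbf z\mapsto(D_{z^i}L^i(\mathbf z))_i$ and $\mathbf x\mapsto(D_{x^i}g^i(\mathbf x))_i$ are $\Lambda$-Lipschitz for the Euclidean norms.
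\item We have $T<T_*$ and, for all arguments,
\begin{align*}
\sum_i\big(D_{z^i}L^i(\mathbf z)-D_{z^i}L^i(\bar{\mathbf z})\big)\cdot(z^i-\bar z^i)&\ge\sum_iQ(z^i-\bar z^i),\\
\sum_i\big(D_{x^i}g^i(\mathbf x)-D_{x^i}g^i(\bar{\mathbf x})\big)\cdot(x^i-\bar x^i)&\ge-C_g|\mathbf x-\bar{\mathbf x}|^2.
\end{align*}
\end{enumerate}
\end{assumption}

Equip $\Omega_N=\Omega\times\{1,\dots,N\}$ with the product of $\mathbb P$ and the uniform law. A random variable on $\Omega_N$ is a tuple $Z=(Z^i)_i$ of random variables on $\Omega$, with
\[
\Law(Z)=\frac1N\sum_i\Law(Z^i),\qquad\|Z\|^2=\frac1N\sum_i\E|Z^i|^2.
\]
Declare $Z$ to be $\sG_t$-measurable if each $Z^i$ is $\sF^i_t$-measurable. Its entries are then independent. The tuple $B=(B^i)_i$ is a Brownian motion on $\Omega_N$, independent of $\sG_0$, and together they generate $(\sG_t)$. So Section \ref{sec:op} applies with $\xi=(\xi^i)_i$, and $\HH$ is the set of all tuples of distributed controls. Let $\M^\dis$ be the operator of the Lipschitz pair
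\[
F^\dis(Z)^i=\E[D_{z^i}L^i(Z^i,Z^{-i})\mid\sF_T^i],\qquad G^\dis(X)^i=\E[D_{x^i}g^i(X^i,X^{-i})\mid\sF_T^i].
\]
By independence, $F^\dis(Z_t)^i=D_z\ell^i(t,Z^i_t)$ and $G^\dis(X_T)^i=D\gamma^i(X_T^i)$.

\begin{lemma}\label{lem:char}
Suppose that Assumption \ref{ass:N} holds, with the two inequalities required only for arguments that differ in the coordinate of a single player.
\begin{enumerate}
\item[(a)] $A\in\HH$ is a distributed equilibrium if and only if $\M^\dis(A)=0$. In that case $A^i_t=\alpha^i(t,X^i_t)$.
\item[(b)] Solutions of \eqref{DN} correspond bijectively to $L^2$-continuous zeros of $\M^\dis$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $A\in\HH$ the hypothesis makes the pairs \eqref{lifted} admissible. The $i$-th entry of $\M^\dis(A)$ is the operator of $(D_z\ell^i,D\gamma^i)$ evaluated at $A^i$. So (a) follows from Proposition \ref{prop:one}(a).

If $A$ is an $L^2$-continuous zero, then $\ell^i$ and $D_z\ell^i$ are continuous. Proposition \ref{prop:one}(c) and It\^o's formula show that $(w^i,\Law(X^i_t),\alpha^i)_i$ solves \eqref{DN}. Conversely, take a solution of \eqref{DN}. A Fokker--Planck equation with Lipschitz drift has a unique solution, so $m^i_t$ is the law of the state $X^i_t$ driven by $\alpha^i$. By Proposition \ref{prop:one}(c), $w^i$ and $\alpha^i$ are the value function and the optimal feedback for \eqref{lifted}. Hence $A^i_t=\alpha^i(t,X^i_t)$ is a continuous zero, and it determines the solution.
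\end{proof}

\begin{theorem}\label{thm:N}
Under Assumption \ref{ass:N}, for every $\beta\ge0$ there is a unique distributed equilibrium and a unique solution of \eqref{DN}. Solutions with different initial laws satisfy
\[
\sup_t\sum_iW_2^2(m^i_t,\bar m^i_t)\le C\sum_iW_2^2(m^i_0,\bar m^i_0),
\]
where $C$ depends only on $T,\Lambda,C_{L,a},C_{L,x},C_g$.
\end{theorem}

\begin{proof}
The pair $(F^\dis,G^\dis)$ is semimonotone by the tower property. Apply Proposition \ref{prop:op}(b) and Lemma \ref{lem:char}. For the estimate, choose independent optimal couplings $(\xi^i,\bar\xi^i)$, let $\sF^i_0$ be generated by the $i$-th of them, and apply Proposition \ref{prop:op}(c).
\end{proof}

\section{The Mean Field Game and the Convergence Rates}\label{sec:mf}

\subsection{The Mean Field Game}

From now on the costs are given by \eqref{MFcost}. We write $M_2(\mu)=(\int|y|^2d\mu)^{1/2}$.

\begin{assumption}\label{ass:MF}\
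\begin{enumerate}
\item The functions $L,g$ are continuous and grow at most quadratically in $|z|+M_2(\mu)$ and $|x|+M_2(m)$. The gradients $D_zL,D_xg$ are $\Lambda$-Lipschitz in each variable, with the distance $W_2$ on measures.
\item We have $T<T_*$, and \eqref{semi} holds, for all square integrable random variables, for
\[
F^\mf(Z)=D_zL(Z,\Law(Z)),\qquad G^\mf(X)=D_xg(X,\Law(X)).
\]
\end{enumerate}
\end{assumption}

This assumption is in force throughout the section. Constants may depend on $d,T,L,g$ and an upper bound for $\beta$. They never depend on $N$ or on the $\xi^i$.

The inequalities \eqref{adm} hold for $L(\cdot,\mu)$ and $g(\cdot,m)$ with frozen measures (compare \cite{MM}). To see this, apply \eqref{semi} to two variables that equal $z$ and $\bar z$ on an event of probability $\e$, and coincide, with conditional law $\mu$, elsewhere. Then divide by $\e$ and let $\e\to0$. Also
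\begin{equation}\label{sumW}
\sum_iW_2^2(m^{N,-i}_{\mathbf z},m^{N,-i}_{\bar{\mathbf z}})\le|\mathbf z-\bar{\mathbf z}|^2.
\end{equation}
So Lemma \ref{lem:char} applies, with $2\Lambda$ in place of $\Lambda$. The full Assumption \ref{ass:N} can fail for arbitrarily large $N$, as Proposition \ref{prop:none} shows.

\begin{theorem}\label{thm:MFG}
For $\beta\ge0$ and $m_0\in\PP_2(\R^d)$, the system \eqref{MFG} has a unique solution. Its feedback is $C$-Lipschitz in $x$, and $|\alpha(t,0)|\le C(1+M_2(m_0))$. Two solutions satisfy $\sup_tW_2(\mu_t,\bar\mu_t)\le CW_2(m_0,\bar m_0)$.
\end{theorem}

\begin{proof}
Take $\xi$ of law $m_0$, and let $\M^\mf$ be the operator of $(F^\mf,G^\mf)$. The proof of Lemma \ref{lem:char}(b), with $\ell=L(\cdot,\Law(Z_t))$ and $\gamma=g(\cdot,\Law(X_T))$, identifies solutions of \eqref{MFG} with continuous zeros of $\M^\mf$. Existence, uniqueness and stability follow from Proposition \ref{prop:op}, and the Lipschitz bound from Proposition \ref{prop:one}(a). Finally, \eqref{M3} with $\bar A=0$ gives $\|Z\|_*\le C(1+M_2(m_0))$, and $|\alpha(t,0)|\le\|A_t\|+C\|X_t\|$.
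\end{proof}

\subsection{Convergence to the Mean Field Game}

We use two classes of vector valued functions on $\PP_2(\R^{2d})$. A function on $\PP_2(\R^d)$ is regarded as a function of the first marginal.

The class $\TT_2$ consists of the functions that are $\Lambda$-Lipschitz for $W_2$. The class $\TT_1$ consists of the functions with a continuous linear derivative, meaning
\[
\Phi(\nu)-\Phi(\mu)=\int_0^1\!\!\int\frac{\delta\Phi}{\delta\mu}\big((1-s)\mu+s\nu,y\big)\,(\nu-\mu)(dy)\,ds,
\]
whose increments $\partial\Phi(\mu;y,y')=\frac{\delta\Phi}{\delta\mu}(\mu,y)-\frac{\delta\Phi}{\delta\mu}(\mu,y')$ satisfy
\begin{equation}\label{T1}
|\partial\Phi(\mu;y,y')|\le\Lambda|y-y'|,\qquad|\partial\Phi(\mu;y,y')-\partial\Phi(\nu;y,y')|\le\Lambda(1+|y-y'|)W_1(\mu,\nu).
\end{equation}
For $p=1,2$, members of $\TT_p$ are $\Lambda$-Lipschitz for $W_p$.

\begin{assumption}\label{ass:S}
For all $z$ and $x$, the functions $D_zL(z,\cdot)$ and $D_xg(x,\cdot)$ belong to $\TT_1$. Their increments at $(\mu;y,y')$ are $\Lambda(1+|y-y'|)$-Lipschitz in $z$ and $x$, respectively.
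\end{assumption}

This holds under the regularity assumption of \cite{JM}. It also holds if the intrinsic derivatives $D_\mu D_zL$ and $D_mD_xg$ are bounded and Lipschitz, with $W_1$ on measures. That case includes linear quadratic costs.

\begin{theorem}\label{thm:conv}
Let $\beta\ge0$ and $m_0\in\PP_2(\R^d)$. There are $N_0$, $C$ and a sequence $\omega_N\to0$, the last two depending also on $m_0$, such that the following hold for all $N\ge N_0$, all independent $\xi^i\in L^2$ and every distributed equilibrium.
\begin{enumerate}
\item[(i)] $\max_i\mathcal E^i_N\le C(\dN+\omega_N)$. If $m_0\in\PP_q(\R^d)$, one can take $\omega_N=r_{d,q}(N)^{1/2}$.
\item[(ii)] Under Assumption \ref{ass:S}, $\mathcal E^i_N\le C\big(\dN+(1+\E|\xi^i|)/N\big)$ for every $i$.
\end{enumerate}
If all the functions $L(z,\cdot)$, $g(x,\cdot)$ belong to $\TT_2$ in case (i), or to $\TT_1$ in case (ii), then $\|w^i-v\|_\infty$ obeys the same bound.
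\end{theorem}

Set $p=2$ in case (i) and $p=1$ in case (ii), and let $M=M_2(\bar m_0^N)$. As $\M^\dis$ need not be monotone, we also use the operator $\M^\emp$ of
\[
F^\emp(Z)^i=\E[D_zL(Z^i,m^N_Z)\mid\sF^i_T],\qquad G^\emp(X)^i=\E[D_xg(X^i,m^N_X)\mid\sF^i_T].
\]
This pair is $2\Lambda$-Lipschitz. It is semimonotone, by Assumption \ref{ass:MF} applied on a space of $N$ equally likely points.

Since $m^N_{\mathbf z}=(1-\frac1N)m^{N,-i}_{\mathbf z}+\frac1N\delta_{z^i}$, we have
\begin{equation}\label{loo}
W_p(m^N_{\mathbf z},m^{N,-i}_{\mathbf z})\le N^{-1/p}\big(|z^i|+\sqrt2M_2(m^N_{\mathbf z})\big).
\end{equation}
Thus $\|F^\dis(Z)-F^\emp(Z)\|\le CN^{-1/p}\|Z\|$, and likewise for $G$. Consequently
\begin{equation}\label{gap}
\|\M^\dis(A)_t-\M^\emp(A)_t\|\le CN^{-1/p}\big(1+M+\|A\|_\HH+\|A_t\|\big).
\end{equation}

\begin{lemma}\label{lem:apriori}
There are $N_0$ and $C_0$ with the following property. If $N\ge N_0$ and $A\in\HH$ satisfies $\langle\M^\dis(A)_t,A_t\rangle\le0$ for a.e.\ $t$, then $\|A\|_*\le C_0(1+M)$.
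\end{lemma}

\begin{proof}
We have $\|\M^\emp(0)\|_*\le C(1+M)$. With \eqref{gap} for $p=2$, this gives
\[
\langle\M^\emp(A)_t-\M^\emp(0)_t,A_t\rangle\le C\big(1+M+N^{-1/2}(\|A\|_\HH+\|A_t\|)\big)\|A_t\|.
\]
For large $N$, integration in $t$ and \eqref{M1} give $\|A\|_\HH\le C(1+M)$. The same inequality and \eqref{M2} then bound $\|A_t\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
\textit{Step 1: an intermediate mean field game.} Let $\widetilde A$ be the zero of $\M^\mf$ on $\Omega_N$. It corresponds to the solution of \eqref{MFG} started from $\bar m^N_0$, whose flow and feedback we call $\widetilde\mu$ and $\widetilde\alpha$. The processes $\widetilde Z^i$ are independent, and $\frac1N\sum_i\Law(\widetilde Z^i_t)=\widetilde\mu_t$. Theorem \ref{thm:MFG} and Gr\"onwall's inequality give
\begin{equation}\label{tilde}
W_2(\widetilde\mu_t,\mu_t)\le C\dN,\qquad\|\widetilde Z_t\|\le C(1+M),\qquad\E|\widetilde Z^i_t|\le C(1+M+\E|\xi^i|).
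\end{equation}
With $\varrho_N$ as in Appendix \ref{app}, define
\[
b^i=\kappa+N^{-1/p}(1+M+\E|\xi^i|),\qquad\kappa=\begin{cases}\sup_t\varrho_N(\widetilde\mu_t),&p=2,\\(1+M^2)/N,&p=1.\end{cases}
\]
Note that $(\frac1N\sum_j(b^j)^2)^{1/2}\le2b^i$ for every $i$. By \eqref{loo}, together with Lemma \ref{lem:A1} if $p=2$ and Lemma \ref{lem:A2} if $p=1$,
\begin{equation}\label{bias}
\big|\E\Phi(m^{N,-i}_{\widetilde Z_t})-\Phi(\widetilde\mu_t)\big|\le Cb^i\qquad\text{for all }t\in[0,T],\ \Phi\in\TT_p.
\end{equation}

\textit{Step 2: the averaged error.} Apply \eqref{bias} to $D_zL(z,\cdot)$ and $D_xg(x,\cdot)$. It gives $|F^\dis(\widetilde Z_t)^j-F^\mf(\widetilde Z_t)^j|\le Cb^j$ almost surely, and likewise for $G$. Since $\M^\mf(\widetilde A)=0$, we obtain $\|\M^\dis(\widetilde A)\|_*\le Cb^i$ for every $i$.

Let $A$ be an equilibrium. Then $\M^\dis(A)=0$, and Lemma \ref{lem:apriori} bounds $\|A\|_*$. Using \eqref{M3} for $\M^\emp$, and \eqref{gap} at both $A$ and $\widetilde A$, we find
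\begin{equation}\label{avg}
\|Z-\widetilde Z\|_*\le C\|\M^\emp(A)-\M^\emp(\widetilde A)\|_*\le Cb^i.
\end{equation}

\textit{Step 3: the individual error.} We have $\E W_2(m^{N,-i}_{Z_t},m^{N,-i}_{\widetilde Z_t})\le\sqrt2\|Z_t-\widetilde Z_t\|$. Hence \eqref{tilde}, \eqref{bias} and \eqref{avg} give, for a.e.\ $t$,
\[
\big|\E\Phi(m^{N,-i}_{Z_t})-\Phi(\mu_t)\big|\le C(b^i+\dN)\qquad\text{for all }\Phi\in\TT_p.
\]
For functions of the first marginal this also holds at $t=T$, by continuity of $X$. Therefore
\[
\|D_z\ell^i-D_zL(\cdot,\mu_\cdot)\|_\infty+\|D\gamma^i-D_xg(\cdot,m_T)\|_\infty\le C(b^i+\dN).
\]
Proposition \ref{prop:one}(b) gives the same bound for $D_xw^i-D_xv$ and $\alpha^i-\alpha$. Taking $\Phi=L(z,\cdot)$ and $\Phi=g(x,\cdot)$, when these lie in $\TT_p$, it also bounds $w^i-v$. The noise cancels in $X^i-\widehat X^i$ and $\alpha$ is Lipschitz, so Gr\"onwall's inequality applies path by path. We conclude that $\mathcal E^i_N\le C(b^i+\dN)$.

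\textit{Step 4: the size of $b^i$.} Note that $M\le M_2(m_0)+\dN$. Let $p=2$. The map $\varrho_N$ is $2$-Lipschitz and $\mu_t$ is a Lipschitz image of $m_t$, so $\kappa\le C(\sup_t\varrho_N(m_t)+\dN)$.

Next, let $(\zeta,\zeta')$ be an optimal coupling of $\bar m_0^N$ and $m_0$. Let $\phi\le1$ be the density of $\frac1N\Law(\xi^i)$ with respect to $\bar m^N_0$. Then
\[
N^{-1/2}\E|\xi^i|\le\big(\E[\phi(\zeta)|\zeta|^2]\big)^{1/2}\le\dN+\big(\E[\phi(\zeta)|\zeta'|^2]\big)^{1/2}\le\dN+\tau_N,
\]
where $\tau_N^2=\sup\{\int|x|^2f\,dm_0:0\le f\le1,\ \int f\,dm_0=1/N\}$. This proves (i) with
\[
\omega_N=N^{-1/2}+\tau_N+\sup_t\varrho_N(m_t).
\]
This sequence tends to zero, since $|x|^2$ is $m_0$-integrable and $\{m_t\}_t$ is compact in $\PP_2$. If $m_0\in\PP_q$, H\"older's inequality gives $\tau_N^2\le CN^{-(q-2)/q}$. The $q$-th moments of $m_t$ are bounded because $\alpha$ has linear growth. So \eqref{FG} gives $\omega_N^2\le Cr_{d,q}(N)$.

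Let $p=1$. If $\dN\le1$, then $M\le C$ and $b^i\le C(1+\E|\xi^i|)/N$. If $\dN>1$, the claim follows from (i).
\end{proof}

\begin{remark}
In \cite{LM} the comparison is with mean field trajectories started from variables $\widehat\xi^i$ of law $m_0$. These differ from $\widehat Z^i$ by at most $C|\xi^i-\widehat\xi^i|$. Convexity of $W_2^2$ gives $\dN^2\le K(N)$. So for optimally coupled pairs $(\xi^i,\widehat\xi^i)$, part (i) contains the bound $C(K(N)+r_{d,q}(N))$ of that paper.
\end{remark}

\subsection{Solvability of the $N$-Player Game for Large $N$}

Under their regularity assumption, Jackson and M\'esz\'aros \cite{JM} transfer semimonotonicity to the $N$-player costs. The weight $1+|y-y'|$ in Assumption \ref{ass:S} makes the error in this transfer grow with $\mathbf z$. Independence of the players lets us control it on bounded sets.

\begin{lemma}\label{lem:local}
Under Assumption \ref{ass:S}, if $Z,\bar Z\in L^2(\sG_T)$ and $\|Z\|\le R$, then
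\[
\langle F^\dis(Z)-F^\dis(\bar Z),Z-\bar Z\rangle\ge\E Q(Z-\bar Z)-C(1+R)N^{-1/2}\|Z-\bar Z\|^2.
\]
The analogous statement holds for $G^\dis$.
\end{lemma}

\begin{proof}
Write $f=D_zL$ and $f_i(\mathbf z)=f(z^i,m^{N,-i}_{\mathbf z})$. Then
\[
E_i(\mathbf z):=f(z^i,m^N_{\mathbf z})-f_i(\mathbf z)=\frac1{N(N-1)}\sum_{j\ne i}\int_0^1\partial f\big(z^i,(1-s)m_{\mathbf z}^{N,-i}+sm^N_{\mathbf z};z^i,z^j\big)\,ds.
\]
Put $\Delta=\mathbf z-\bar{\mathbf z}$ and $S^i=\frac1{N-1}\sum_{j\neq i}|z^j|$. Changing first the two leading arguments of $\partial f$, and then the last two, we get
\begin{equation}\label{Ei}
|E_i(\mathbf z)-E_i(\bar{\mathbf z})|\le\frac CN(1+|z^i|+S^i)\Big(|\Delta^i|+\frac1N\sum_j|\Delta^j|\Big).
\end{equation}
Let $I=\{i:\max(|z^i|,S^i)>\sqrt N\}$. Define $\check z^i=z^i$ for $i\in I$ and $\check z^i=\bar z^i$ otherwise. Assumption \ref{ass:MF} and \eqref{Ei}, both applied to $\mathbf z$ and $\check{\mathbf z}$, give
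\[
\sum_{i\notin I}(f_i(\mathbf z)-f_i(\check{\mathbf z}))\cdot\Delta^i\ge\sum_{i\notin I}Q(\Delta^i)-CN^{-1/2}|\Delta|^2.
\]
For $i\notin I$, the $W_1$-Lipschitz bound gives $|f_i(\check{\mathbf z})-f_i(\bar{\mathbf z})|\le\frac\Lambda{N-1}\sum_{j\in I}|\Delta^j|$. For $i\in I$, the inequality \eqref{adm} with frozen measure gives
\[
(f_i(\mathbf z)-f_i(\bar{\mathbf z}))\cdot\Delta^i\ge Q(\Delta^i)-\frac\Lambda{N-1}\sum_{j\ne i}|\Delta^i||\Delta^j|.
\]
Adding these up,
\begin{equation}\label{pointwise}
\sum_i(f_i(\mathbf z)-f_i(\bar{\mathbf z}))\cdot\Delta^i\ge\sum_iQ(\Delta^i)-CN^{-1/2}|\Delta|^2-\frac{2\Lambda}{N-1}\sum_{i\in I}\sum_{j\ne i}|\Delta^i||\Delta^j|.
\end{equation}

Now insert $Z,\bar Z$, and let $\sigma_i^2=\E|\Delta^i|^2$ and $\zeta_i^2=\E|Z^i|^2$. For $j\ne i$, the variable $\Delta^j$ is independent of $(Z^i,\Delta^i)$, and $\Delta^i$ is independent of $(S^i,\Delta^j)$. Also $\E(S^i)^2\le4R^2$. The Cauchy--Schwarz and Chebyshev inequalities therefore give
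\[
\E\big[\mathbf 1_{i\in I}|\Delta^i||\Delta^j|\big]\le N^{-1/2}(\zeta_i+2R)\sigma_i\sigma_j.
\]
As $\sum_i\zeta_i^2\le NR^2$, the last term of \eqref{pointwise} has expectation at most $12\Lambda RN^{-1/2}\sum_i\sigma_i^2$ in absolute value. Dividing by $N$ proves the claim. The proof for $G^\dis$ is the same.
\end{proof}

\begin{theorem}\label{thm:largeN}
Under Assumption \ref{ass:S} there is $C_1$ such that, whenever $N\ge C_1(1+M)^2$, there is a unique distributed equilibrium and a unique solution of \eqref{DN}.
\end{theorem}

\begin{proof}
Let $R=C_0(1+M)+1$ and $\mathbb K=\{A\in\HH:\|A\|_*\le R\}$. On $\mathbb K$ we have $\|Z\|_*\le C(1+M)$. By Lemma \ref{lem:local}, \eqref{semi} holds for such variables with the constants $C_{L,a}-\e$, $C_{L,x}+\e$, $C_g+\e$, where $\e=C(1+M)N^{-1/2}$. The corresponding horizon increases to $T_*$ as $\e\downarrow0$. So for $C_1\ge N_0$ large, $\M^\dis$ satisfies \eqref{M1} on $\mathbb K$.

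Let $\Pi$ be the projection of $\HH$ onto the closed convex set $\mathbb K$, that is, $\Pi(U)_t=U_t\min(1,R/\|U_t\|)$. For small $\tau>0$ the map $A\mapsto\Pi(A-\tau\M^\dis(A))$ is a contraction of $\mathbb K$. Its fixed point satisfies $\M^\dis(A)_t=-\theta_tA_t$, where $\theta_t\ge0$ vanishes unless $\|A_t\|=R$. Lemma \ref{lem:apriori} gives $\|A\|_*<R$, and hence $\M^\dis(A)=0$.

By the same lemma every zero lies in $\mathbb K$, so the zero is unique. It is $L^2$-continuous by \eqref{cont}, with $C_{L,a}-\e$ in place of $C_{L,a}$. Lemma \ref{lem:char} completes the proof.
\end{proof}

\section{Examples and Sharpness}\label{sec:sharp}

\subsection{The Horizon}

\begin{proposition}
Suppose $T=T_*<\infty$, and let
\[
L=\frac{C_{L,a}}2|a|^2-C_{L,x}\,x\cdot\int y\,\mu(dy,da'),\qquad g=-C_g\,x\cdot\int y\,m(dy).
\]
These costs are convex in $(x,a)$ and satisfy Assumptions \ref{ass:N} and \ref{ass:MF}, except for $T<T_*$. If $\sum_i\E\xi^i\ne0$, there is no distributed equilibrium. If $m_0$ has nonzero mean, \eqref{MFG} has no solution.
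\end{proposition}

\begin{proof}
Semimonotonicity follows from the Cauchy--Schwarz inequality and \eqref{sumW}. Each player's problem is admissible with the constants $(C_{L,a},0,0)$, whose horizon is infinite. So an equilibrium is a zero of $\M^\dis$. Taking averages, $u_t=\frac1N\sum_i\E X^i_t$ solves
\[
C_{L,a}\dot u_t=C_gu_T+C_{L,x}\int_t^Tu_s\,ds.
\]
Thus $u_t=h(T-t)u_T$ with $h$ from \eqref{h}, and $u_0=0$. The mean of $m_t$ solves the same equation.
\end{proof}

\subsection{The Rates}

\begin{proposition}
Let the $\xi^i$ have common law $m_0$, and let $\nu=\Law(\xi^1+\sqrt{2\beta}B^1_T)$.
\begin{enumerate}
\item[(a)] If $\nu$ is not a Dirac mass, there are costs satisfying Assumptions \ref{ass:N}, \ref{ass:MF} and \ref{ass:S} for which $\mathcal E^i_N\ge c/N$ for all large $N$.
\item[(b)] Let $d\ge1$, $\beta\ge0$ and $q'>q>2$. For each $s\in\{\frac12,\frac2d,\frac{q'-2}{q'}\}$ there are $m_0\in\PP_q(\R^d)$ and costs satisfying Assumptions \ref{ass:N} and \ref{ass:MF} for which $(\mathcal E^i_N)^2\ge cN^{-s}$ for all large $N$.
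\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi\ge0$ be bounded and $1$-Lipschitz for $W_2$, with $\Phi(\nu)=0$. Take
\[
L=\tfrac12|a|^2,\qquad g(x,m)=\frac{x_1}{2T}\Phi(m).
\]
By \eqref{sumW}, Assumptions \ref{ass:N} and \ref{ass:MF} hold with $C_{L,a}=1$, $C_{L,x}=0$, $C_g=\frac1{2T}$, so that $T_*=2T$. The solution of \eqref{MFG} has $v=0$ and $\alpha=0$.

In the $N$-player game $\gamma^i$ is linear. By symmetry and uniqueness, $D_xw^i=-\alpha^i=c_Ne_1$, where $c_N=\frac1{2T}\E\Phi(m^{N,-i}_{X_T})$. The measure $m_{X_T}^{N,-i}$ is the translate by $-Tc_Ne_1$ of the empirical measure $\nu^{N-1}$ of $N-1$ independent samples of $\nu$. Hence $2Tc_N\ge\E\Phi(\nu^{N-1})-Tc_N$. Each of the three terms of $\mathcal E^i_N$ is therefore at least
\[
c_N\ge\frac1{3T}\E\Phi(\nu^{N-1}).
\]

For (a), pick a unit vector $e$ along which $\nu$ has variance $\sigma^2>0$, and let $\Phi(m)=1-\cos\big(\int e\cdot y\,(m-\nu)(dy)\big)$. This function satisfies \eqref{T1} with constant $1$. If $\varphi$ is the characteristic function of the centred variable $e\cdot y$ under $\nu$, then
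\[
\E\Phi(\nu^n)=1-\operatorname{Re}\big(\varphi(1/n)^n\big)\sim\frac{\sigma^2}{2n}.
\]

For (b), let $\Phi=\min(1,W_2(\cdot,\nu))$. If $m_0$ is uniform on a cube, $\nu$ has a bounded density. Any $N$ balls of radius $cN^{-1/d}$ then carry at most half of its mass, which gives $s=2/d$.

Next choose $m_0$, and hence $\nu$, with mass comparable to $r^{-q'}$ outside the ball of radius $r\ge1$. With probability bounded below, no sample leaves the ball of radius $N^{1/q'}$. On the other hand, $\nu$ has mass at least $c/N$ outside the ball of twice that radius. This gives $s=(q'-2)/q'$.

For $s=1/2$, take instead
\[
m_0=\tfrac12(\delta_0+\delta_{e_1}),\qquad\Phi=\min(1,W_2(\cdot,m_0)),\qquad g=0,\qquad L=\tfrac12|a|^2+\frac{a_1}{2T}\Phi(m),
\]
where $m$ is the first marginal of $\mu$. Young's inequality gives both assumptions with $C_{L,a}=\frac12$, $C_{L,x}=\frac1{8T^2}$, $C_g=0$, so that $T_*=\pi T$. The feedbacks are continuous, and at $t=0$ they differ by $\frac1{2T}\E\Phi(m_0^{N-1})$. This is at least $cN^{-1/4}$ by the central limit theorem.
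\end{proof}

The value functions obey the same lower bounds in the examples with a terminal cost: for $L=\frac12|a|^2$ and $g=\Phi(m)$ one has $w^i-v=\E\Phi(\nu^{N-1})$. We make no claim about the logarithm in $r_{4,q}$, which comes from \eqref{FG}.

\subsection{Games without Equilibria}

In the next example, the smaller of two groups imitates the larger one. If the groups are equal, nobody moves in the mean field game. In the $N$-player game, however, a player does not count herself, so everyone sees her own group as the smaller one.

\begin{proposition}\label{prop:none}
Let $d=2$, $\beta=0$ and $g=0$. There are $T$ and $L$ satisfying Assumption \ref{ass:MF}, and points $o_1,o_2$, with the following property. For every even $N$, the game in which half of the players start at each point has no distributed equilibrium. For another such $L$, it has infinitely many for every even $N$.
\end{proposition}

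\begin{proof}
\textit{Step 1: the cost.} Let $|o_1-o_2|=5$. For $k=1,2$ take $\psi_k\in C_c^\infty(B_2(o_k);[0,1])$ equal to $1$ on $B_1(o_k)$. Let $\theta=(\theta_1,\theta_2):\R^2\to\R^2$ be smooth, bounded with bounded derivatives, $1$-Lipschitz, and equal to the identity on $B_1(0)$. For $\mu\in\PP_2(\R^4)$ define
\[
\pi_k=\int\psi_k(x)\,d\mu,\qquad u_k=\frac{\int\psi_k(x)\theta_1(a)\,d\mu}{\max(\pi_k,1/2)},\qquad y=\frac{\int\psi_2(x)(x-o_2)\,d\mu}{\max(\pi_2,1/2)}.
\]
Let $\eta\in(0,1)$ be small, and put $\e_1=\eta(\pi_2-\pi_1)_+$ and $\e_2=\eta(\pi_1-\pi_2)_+$. Write $[r]_\e$ for the projection of $r$ onto $[-\e,\e]$. Given a Lipschitz function $D:\R^2\to\R$, set
\[
f_1(\mu)=\big([u_2-D(y)]_{\e_1},\,0\big),\qquad f_2(\mu)=\big([u_1]_{\e_2},\,(\e_2-|u_1|)_+\big),
\]
\[
L(x,a,\mu)=\tfrac12|a|^2-\sum_{k=1}^2\psi_k(x)\,\theta(a)\cdot f_k(\mu).
\]
The $f_k$ are $W_1$-Lipschitz and $|f_k|\le\eta$, so $D_zL$ is Lipschitz.

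\textit{Step 2: semimonotonicity.} Consider $(X,A)$ and $(X,\bar A)$, and put $U=A-\bar A$. Their laws share $\pi_1$, $\pi_2$ and $y$. At most one index $k$ has $\e_k\ne0$, and $f_{3-k}$ vanishes at both laws. The two values of $f_k$ differ by at most $2\sqrt2\,\E[\psi_{3-k}(X)|U|]$. Since $\psi_1+\psi_2\le1$, we have $\E[\psi_1|U|]\,\E[\psi_2|U|]\le\frac14\|U\|^2$. Thus
\[
\langle F^\mf(X,A)-F^\mf(X,\bar A),(0,U)\rangle\ge\big(1-\tfrac1{\sqrt2}-C\eta\big)\|U\|^2\ge\tfrac14\|U\|^2
\]
for small $\eta$. Lipschitz continuity and Young's inequality now give \eqref{semi} with $C_{L,a}=\frac18$, $C_g=0$ and some $C_{L,x}$. Fix $T<\min(1,T_*)$.

\textit{Step 3: reduction to an implicit equation.} By Lemma \ref{lem:char}, equilibria are given by Lipschitz feedbacks and so are deterministic. For a player $i$ starting at $o_k$, the control $f_k(m_{Z_t}^{N,-i})$ keeps her in $B_1(o_k)$ and makes $D_zL$ vanish along her path. By Proposition \ref{prop:one}(a), it is her unique best response.

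In equilibrium she therefore sees $\pi_{3-k}=\frac N{2(N-1)}>\frac12$ and $\e_k=\e:=\frac\eta{N-1}$. Her control depends only on averages over the other group, so all members of a group move together. Write $(u,0)$ for the velocity of the first group and $y=(y_1,y_2)$ for the displacement of the second. Equilibria correspond exactly to measurable $u$ and Lipschitz $y$ with
\begin{equation}\label{implicit}
\dot y=(u,\e-|u|),\qquad u=[u-D(y)]_\e\quad\text{a.e.},\qquad y(0)=0.
\end{equation}
If $D=0$, every measurable $u$ with $|u|\le\e$ gives a solution. This proves the second claim.

\textit{Step 4: nonexistence.} Let $b:\R\to\R$ be continuous and nowhere differentiable, with $b(0)=0$. Let $D$ be the distance to the curve $\{y_1=b(y_2)\}$, with the sign of $y_1-b(y_2)$. Suppose that \eqref{implicit} has a solution.

Where $D(y)\ne0$ we must have $u=-\e\operatorname{sign}D(y)$, and hence $\dot y_2=0$. So the continuous function $|y_1-b(y_2)|$ decreases on every interval on which it is positive. It vanishes at $t=0$, so $y_1=b(y_2)$ on $[0,T]$.

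The function $y_2$ is continuous and nondecreasing. If $y$ were differentiable at some $t\in(0,T)$ with $\dot y_2(t)>0$, then $b$ would have the derivative $\dot y_1(t)/\dot y_2(t)$ at $y_2(t)$. Hence $\dot y_2=0$ a.e., and $y\equiv0$. Then \eqref{implicit} requires both $u=0$ and $|u|=\e$, a contradiction.
\end{proof}

\appendix

\section{Empirical Measures of Independent Samples}\label{app}

For $\nu\in\PP_2$, let $\nu^N$ be the empirical measure of $N$ independent samples of $\nu$, and set $\varrho_N(\nu)=(\E W_2^2(\nu^N,\nu))^{1/2}$. Coupling the samples shows that $\varrho_N$ is $2$-Lipschitz for $W_2$. By \cite[Theorem 1]{FG}, for $\nu\in\PP_q(\R^d)$ and $q$ as in the introduction,
\begin{equation}\label{FG}
\varrho_N(\nu)^2\le C_{d,q}\Big(\int|x|^qd\nu\Big)^{2/q}r_{d,q}(N).
\end{equation}
By density, $\varrho_N\to0$ uniformly on compact subsets of $\PP_2$.

In both lemmas, $U^1,\dots,U^N$ are independent and square integrable, and $\nu=\frac1N\sum_j\Law(U^j)$.

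\begin{lemma}\label{lem:A1}
We have $(\E W_2^2(m^N_U,\nu))^{1/2}\le3\varrho_N(\nu)$.
\end{lemma}

\begin{proof}
Draw $N$ independent uniform labels in $\{1,\dots,N\}$, and let $n_j$ count those equal to $j$. Let $U^{j,1}=U^j,U^{j,2},\dots$ be copies of $U^j$, with all copies and labels independent. Then $\widehat\nu=\frac1N\sum_j\sum_{k\le n_j}\delta_{U^{j,k}}$ has the law of $\nu^N$.

Let $\theta=\mathbb P(n_j\ge1)\ge1-e^{-1}$. Since $\E n_j=1$, we have
\[
\E[\widehat\nu\mid U]=\theta m^N_U+(1-\theta)\nu=:\nu_\theta.
\]
Convexity of $W_2^2$ gives $\E W_2^2(\nu_\theta,\nu)\le\varrho_N(\nu)^2$ and $W_2(m^N_U,\nu_\theta)\le\sqrt{1-\theta}\,W_2(m^N_U,\nu)$. By the triangle inequality, $(1-e^{-1/2})W_2(m^N_U,\nu)\le W_2(\nu_\theta,\nu)$, and $1-e^{-1/2}>\frac13$.
\end{proof}

For identically distributed samples, the next bound and its resampling proof are known; see \cite{CST}.

\begin{lemma}\label{lem:A2}
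For $\Phi\in\TT_1$ we have $|\E\Phi(m^N_U)-\Phi(\nu)|\le2\Lambda(1+M_2(\nu)^2)/N$.
\end{lemma}

\begin{proof}
Let $V$ be an independent copy of $U$, and let $\nu_s=(1-s)\nu+sm^N_U$. Then
\[
\E\Phi(m_U^N)-\Phi(\nu)=\frac1N\sum_j\int_0^1\E\,\partial\Phi(\nu_s;U^j,V^j)\,ds.
\]
Let $\nu^j_s$ be $\nu_s$ with $U^j$ replaced by $V^j$, so that $W_1(\nu_s,\nu^j_s)\le|U^j-V^j|/N$. Exchanging $U^j$ and $V^j$ preserves the joint law, and $\partial\Phi$ is antisymmetric in its last two arguments. Hence
\[
\E\,\partial\Phi(\nu_s;U^j,V^j)=\tfrac12\E\big[\partial\Phi(\nu_s;U^j,V^j)-\partial\Phi(\nu^j_s;U^j,V^j)\big].
\]
By \eqref{T1}, this has norm at most $\frac\Lambda{2N}(1+2\E|U^j-V^j|^2)$. Finally, $\frac1N\sum_j\E|U^j-V^j|^2\le2M_2(\nu)^2$.
\end{proof}

\end{document}
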